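\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\SLC}{\mathrm{SL}_2(\C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{que}[theorem]{Question}

\begin{document}
\title{The Culler-Shalen seminorms of the $(p,q,r)$ pretzel knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the total Culler-Shalen seminorm of every three-strand pretzel knot whose indices have absolute value at least two. For all but finitely many such knots with distinct indices, we find the irreducible components of the $\SLC$-character variety and the seminorm of each: the curves containing irreducible characters are the canonical curve and an explicit list of lines and conics. This holds whenever two indices have absolute value at least $14$, and for all hyperbolic $(-2,p,q)$ pretzel knots with $3\le p<q$.
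\end{abstract}

\maketitle

\section*{Introduction}

Mattman \cite{Ma1} found the curves in the character variety of a hyperbolic $(-2,3,n)$ pretzel knot, together with their Culler-Shalen seminorms. His method starts from Seifert fibred surgeries, so it is confined to knots which have exceptional surgeries. We extend his theorem from this one-parameter family to the three-parameter family of pretzel knots.

The $A$-polynomials and character rings of the $(-2,3,n)$ knots are now known \cite{GM,LT}. A few other pretzel knots are studied in \cite{Ma2,FIKMS}. The closest general work is that of Chen \cite{Ch1,Ch2}, who gave equations for the character variety of every three-strand pretzel knot. He found some conics and one remaining algebraic curve. To our knowledge, neither the components of that curve nor its seminorm had been determined in general. For two-bridge knots the total seminorm is due to Ohtsuki \cite{Oh}, and for double twist knots the components are due to Macasieb, Petersen and van Luijk \cite{MPL}.

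We obtain the seminorm by finding all the ideal points. Irreducibility is harder. Many of the ideal points form a grid indexed by pairs of roots of unity, and we show that they lie on one component by joining them in $\ell$-adic discs, one prime $\ell$ at a time. One step, the comparison of critical values of Chebyshev functions at a prime, adapts an idea of \cite{MPL}. A count of zeros and poles then shows that every component meets the grid.

\section{Preliminaries, Results, and Outline}

\subsection*{The Pretzel Knot}

Let $K$ be the $(p_1,p_2,p_3)$ pretzel knot, where $|p_i|\ge2$ and at most one $p_i$ is even. Throughout, $\{i,j,k\}=\{1,2,3\}$. Put
\[
\varepsilon_i=\operatorname{sgn}p_i,\quad d_i=\lfloor |p_i|/2\rfloor,\quad d_i'=\lfloor(|p_i|-1)/2\rfloor,\quad \delta=p_1p_2+p_2p_3+p_3p_1 .
\]
If $p_k$ is even, put $r_0=2(p_i+p_j)$ and $g=(\gcd(p_i,p_j)-1)/2$. If all indices are odd, put $r_0=g=0$.

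We call $K$ \emph{alternating} if the $\varepsilon_i$ agree and \emph{mixed} otherwise. Reflection negates all indices and all slopes. Up to reflection and reordering, a mixed knot has indices
\[
(p,q,-r),\qquad 2\le p\le q,\quad r\ge2,
\]
and we then put $\delta'=\delta+2r-1=(p-1)(q-1)-(r-1)(p+q-2)$.

\subsection*{The Character Variety and Culler-Shalen Seminorms}

Let $X$ be the $\SLC$-character variety of $K$. Let $\mathfrak m$ and $\mathfrak l$ be the meridian and preferred longitude, and put $t=\tr\mathfrak m$ and $N=4-t^2$. The knot is small and $\mathfrak m$ is not a boundary slope \cite{Oe}. Hence each component of $X$ containing an irreducible character is a curve on which $t$ is non-constant \cite{CS,CGLS,CCGLS}.

For $\gamma=\mathfrak m^a\mathfrak l^b$, the Culler-Shalen seminorm of $\gamma$ on such a curve is the degree of $(\tr\gamma)^2-4$. The sum over all these curves is $\|\gamma\|_T$. An \emph{$r$-curve} is a curve whose seminorm vanishes on some slope. By the \emph{term} $(\nu,\kappa)$ we mean the seminorm
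\[
2\,|\nu(a-r_0b)+2\kappa b|,
\]
which has \emph{weight} $\nu$ and vanishes on the slope $r_0-2\kappa/\nu$.

Write $s=4\cos^2\phi=2+\lambda+\lambda^{-1}$ and define
\[
u_p(s)=\frac{\tan\phi}{\tan p\phi},\qquad a_p(s)=\frac{\sin^2p\phi}{\sin^2\phi},\qquad
\Lambda(m)=\{s:\lambda^m=1,\ \lambda\ne\pm1\}.
\]
The following facts are elementary. The polynomial $a_p$ is monic of degree $|p|-1$, and $4/a_p=4-s+su_p^2$. The rational function $u_p$ has degree $\lfloor|p|/2\rfloor$, with simple zeros and poles. Its poles are the roots of $a_p$. There are $\lfloor(|p|-1)/2\rfloor$ non-zero poles, and these are the common roots of the polynomials $a_p$ and $a_pu_p$. If $p$ is even then $0$ is a pole, and otherwise $u_p(0)=p$. For $\varepsilon=\pm1$, the finite zeros of $u_p+\varepsilon$ are simple and form the set $\Lambda(p+\varepsilon)$. Finally $u_{-p}=-u_p$, and for $p\ge2$,
\[
\theta_p:=\frac{1-u_p}2=\frac{\lambda-\lambda^p}{(1+\lambda)(1-\lambda^p)}\in\Z[[w]],\qquad w=1/s .
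\]
Here $\theta_2=w$, and $\theta_p=w+w^2+\cdots$ for $p\ge3$.

For variables $s_1,s_2,s_3,z$, we abbreviate $u_i=u_{p_i}(s_i)$, $a_i=a_{p_i}(s_i)$, $w_i=1/s_i$, and put
\[
y_i=s_j+s_k-s_i,\quad \Delta=4s_js_k-y_i^2,\quad e=s_1s_2s_3,\quad H_0=1+z^2\Delta,\quad H_1=1+z^2e .
\]
Note that $\Delta$ does not depend on $i$. Let $Y$ be the closure in $(\mathbb P^1)^4$ of the set of finite solutions of
\begin{equation}\label{Y}
u_i=zy_i\quad(i=1,2,3),\qquad\text{equivalently}\qquad u_j+u_k=2zs_i .
\end{equation}
We will see that $Y$ is a curve.

If $p_3=2$ and $p_1\equiv p_2\equiv-1\pmod 3$, then $s_1=s_2=1$ is a component of $Y$. We call this component, and its versions under reordering and reflection, the \emph{sporadic line}.

\subsection*{Results and Outline of the paper}

The first proposition is a symmetric form of Chen's equations. We prove it here because we need its coordinates.

\begin{prop}\label{P1}
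The curves of $X$ containing irreducible characters are the components of the following sets.
\begin{enumerate}
\item The $d_1'd_2'd_3'$ conics $V^2+\Delta t^2=4(\Delta-e)$, one for each choice of non-zero poles $s_i$ of the $u_i$.
\item A further $g$ lines with coordinate $t$.
\item The double cover $X_*$, given by $4-t^2=4H_1/H_0$, of the union of those components of $Y$ on which $H_0\not\equiv0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{P2}
The total seminorm $\|\cdot\|_T$ is the sum of the following terms.
\begin{enumerate}
\item[(A)] For each $i$, $|\Lambda(p_j+\varepsilon_i)|\cdot|\Lambda(p_k+\varepsilon_i)|$ copies of $(1,\,p_i-\varepsilon_i)$.
\item[(B)] For each $i$ with $\varepsilon_j=\varepsilon_k$, $d_i'$ copies of $(1,\,p_j+p_k)$.
\item[(C)] If $K$ is alternating, $(1,\,p_1+p_2+p_3)$. If $K$ is $(p,q,-r)$, the term in each row whose condition holds:
\[
\begin{array}{l|l|l}
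\text{condition}&\text{term}&\text{edge}\\ \hline
\delta'<p&(p+q-2-\max(\delta',0),\ \delta')&(q-1,\,p-1)\\
\delta'\ge p&(q-r-1,\ \delta'-p+r)&(q-r-1,\,r-1)\\
\delta'\ge p,\ p\le2r&(p-r+\max(-\delta,0),\ p-r+\max(\delta,0))&(r,\,p-r)\\
p>2r&(p-r-1,\ \delta'-q+r)&(r-1,\,p-r-1)\\
p>2r&(1,\ p+q-4r+1)&(1,1)
\end{array}
\]
\item[(D)] The term $(\nu_0,0)$, where $\nu_0$ is determined by
\[
\|\mathfrak m\|_T=(|p_1|-1)(|p_2|-1)(|p_3|-1)+|\delta|-1 .
\]
\end{enumerate}
\end{prop}

The last column is used in the proof. For $(-2,p,q)$ the value of $\|\mathfrak m\|_T$ is stated in \cite{Ma1}. The terms (A) come from the points of $Y$ at which $s_i$ alone is infinite, which we call the points of type $A_i$.

\begin{prop}\label{P3}
Suppose $p_3>0$, $p_1\ne p_2$, and $|p_1+1|,|p_2+1|\ge13$. Then the points of type $A_3$ which are not on the sporadic line all lie on one component of $Y$.
\end{prop}

Let $X_0$ be $X_*$ without the curve over the sporadic line, if there is one. Our Main Theorem is the following.

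\begin{theorem}\label{main}
Suppose $p_1,p_2,p_3$ are distinct. Then $X_0$ is irreducible in each of these cases:
\begin{enumerate}
\item[(i)] at least two of the $|p_i|$ are $\ge14$;
\item[(ii)] $K$ is mixed with $p\le3$ or $r=2$, and $(p,q,r)\ne(3,5,2)$;
\item[(iii)] all remaining cases, with finitely many exceptions.
\end{enumerate}
For these knots, $X$ consists of the curve of reducible characters, the curve $X_0$, and the following $r$-curves:
\begin{itemize}
\item the conics of Proposition \ref{P1}, each contributing the term $(2,0)$ and splitting into two lines exactly when $\Delta(\Delta-e)=0$;
\item the $g$ lines, each contributing $(1,0)$;
\item one curve over the sporadic line, if present, contributing $(1,\pm1)$ according as the even index is $\pm2$.
\end{itemize}
The norm $\|\cdot\|_0$ of $X_0$ is the sum in Proposition \ref{P2} minus these terms.
\end{theorem}

Case (ii) contains the main theorem of \cite{Ma1}, apart from the twist knot $n=-1$.

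The indices must be distinct: if $p_1=p_2$, the locus $s_1=s_2$ in $Y$ is a curve which misses all points of type $A_3$ with $s_1\neq s_2$. There is also at least one exception in (iii), since for the torus knot $(-2,3,5)$ the set $X_0$ has four components. We have not determined the finite set of exceptions.

\begin{que}
Are $\pm(-2,3,5)$ the only exceptions?
\end{que}

Sections 2, 3 and 4 prove the three propositions in turn. Section 5 deduces the Main Theorem, and Section 6 gives examples and Newton polygons.

\section{Proof of Proposition \ref{P1}}

On traceless matrices, define $\langle\ ,\ \rangle$ and $\times$ by $\bx\by=-\langle\bx,\by\rangle+\bx\times\by$, with $\bx\times\by$ traceless. Let $x=t/2+\bx$ and $y=t/2+\by$ lie in $\SLC$, and put $s=2-\tr xy^{-1}$. Then $\langle\bx,\bx\rangle=N/4$ and $\langle\bx,\by\rangle=N/4-s/2$.

Let $x$ and $y^{-1}$ be the meridians of the two strands at the top of a twist region, both oriented downwards. A half twist sends $(x,y)$ to $(xy^{-1}x^{-1},x^{-1})$.

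\begin{lemma}
A sequence of $p$ half twists sends $(x,y)$ to $(xh,yh)$, where
\[
h=1-\tfrac12a_p(N-s)-a_pu_p\,\bx\times\by-\tfrac t2a_p(\bx+\by).
\]
\end{lemma}

\begin{proof}
By continuity assume $s\ne0$. A half twist preserves $xy^{-1}$ and is conjugation by $J=(1-xy^{-1})/\sqrt s$. So $h=(x^{-1}Jx)^pJ^{-p}$. We have $J=\cos\phi+\mathbf j_-$ and $x^{-1}Jx=\cos\phi+\mathbf j_+$, where
\[
\mathbf j_\pm=-\big(\tfrac t2(\bx-\by)\pm\bx\times\by\big)/\sqrt s .
\]
Now multiply out, using $(\cos\phi+\mathbf j_\pm)^p=\cos p\phi+\mathbf j_\pm\sin p\phi/\sin\phi$ and
\[
\langle\mathbf j_+,\mathbf j_-\rangle=\sin^2\phi-\tfrac12(N-s),\qquad \mathbf j_+\times\mathbf j_-=\tfrac t2(\bx+\by).\qedhere
\]
\end{proof}

Let $x_1,x_2,x_3$ be the meridians of the top arcs, so that region $k$ starts with $(x_i,x_j)$ when $(i,j,k)$ is cyclic. Put $g_k=x_ix_j^{-1}$, and let $h_k$ be the element $h$ of region $k$. The Wirtinger relations are $h_1=h_2=h_3$.

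Put $s_k=2-\tr g_k$ and $V=4\langle\bx_1,\bx_2\times\bx_3\rangle$. Characters of triples with equal traces have coordinates $t,s_1,s_2,s_3,V$, subject only to the Gram relation $V^2=N\Delta-4e$. Let $\tau_k=a_k(N-s_k)$. The scalar part of $1-h_k$ is $\tau_k/2$. Its traceless part has inner product $t\tau_k/4$ with $\bx_i$ and $\bx_j$, and $(t\tau_k+a_ku_kV-ta_ky_k)/4$ with $\bx_k$. So the relations imply
\begin{equation}\label{rel}
\tau_1=\tau_2=\tau_3=:\tau,\qquad (a_ku_k)V=ta_ky_k\quad(k=1,2,3),
\end{equation}
and the converse holds when $V\ne0$. Consider a curve of $X$ containing an irreducible character.

\medskip\noindent{\bf Case 1:} $V\not\equiv0$. Put $z=t/V$. The Gram relation becomes $NH_0=4H_1$. If $a_k\not\equiv0$, then $u_k=zy_k$, so
\begin{equation}\label{H}
4/a_k=4H_1-s_kH_0
\end{equation}
and $\tau_kH_0=4$. Hence all or none of the $a_k$ vanish identically. If all do, then so do the $a_ku_k$, and we obtain the conics. If none does, we obtain \eqref{Y}, and
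\begin{equation}\label{tau}
\tau=4/H_0,\qquad N-s_k=\tau/a_k,\qquad 4-N=z^2\tau(\Delta-e).
\end{equation}
Conversely, on a component of $Y$ with $H_0\not\equiv0$, these formulas solve \eqref{rel}. We will see in Section 3 that $N$ has a pole on each such component, so $V\not\equiv0$ there.

\medskip\noindent{\bf Case 2:} $V\equiv0$. Let $I$ be the set of $k$ with $a_k\not\equiv0$, so that $y_k=0$ for $k\in I$. If $|I|=3$, all $s_k$ vanish. Otherwise $\tau=0$ and $s_k=N$ for $k\in I$. Then $|I|=1$ would make $N$ constant, while $|I|=2$ gives $(s_1,s_2,s_3)=(N,N,0)$ up to order. So for $|I|\ge2$ the Gram matrix has rank one, and the representation is reducible.

Thus $I$ is empty, the $s_k$ are constant, and $\Delta=e=0$. Say $s_3=0$ and $s_1=s_2$. Then $p_3$ is even, $s_1$ is one of the $g$ common roots of $a_1$ and $a_2$, and $h_1=h_2=1$. The relation $h_3=1$ says that $x_1=x_2$. This gives the $g$ lines.\qed

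\section{Proof of Proposition \ref{P2}}

We first find the eigenvalue of the longitude. Then we list the branches of $Y$ at infinity and read off their terms. Finally we compute $\|\mathfrak m\|_T$.

Let $M$ and $L$ be the eigenvalues of $\mathfrak m$ and $\mathfrak l_0=\mathfrak l\mathfrak m^{r_0}$ on a common eigenvector. Put $c=M-M^{-1}$, $\sigma=s_1+s_2+s_3$ and $\Psi=c(2N-\sigma)/V$.

\begin{lemma}\label{long}
The element $\mathfrak l_0$ lies in the group generated by the $g_k$. On $X_*$,
\[
L^4=\Big(\frac{\Psi-1}{\Psi+1}\Big)^4,\qquad \Psi^2-1=-\frac{4z^2\prod_k(N-s_k)}{4-N}.
\]
\end{lemma}

\begin{proof}
The second formula follows from $c^2=-N$ and the Gram relation.

The knot passes six times through a twist region. A passage through region $k$ conjugates the meridian by $g_k^{\pm\lfloor p_k/2\rfloor}$ or $g_k^{\pm\lceil p_k/2\rceil}$, which is the Wirtinger conjugator up to a power of the meridian. In homology, a region contributes $2p_k$ if its strands are parallel and $0$ otherwise. The parallel regions are the odd regions of a knot with an even index. So the product of the six conjugators is $\mathfrak l_0$.

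Transport an eigenbasis of the meridian along the knot by these conjugators. Let $\varphi(x)$ be the ratio of the upper right to the lower left entry of $x$ in the current basis. A passage through region $k$ does not change $\varphi(g_k)$, while a full circuit multiplies $\varphi$ by $L^{-4}$. Hence $L^{-4}$ is the product of $\varphi(g_{\rm next})/\varphi(g_{\rm previous})$ over the three top and three bottom arcs.

Put $\xi_i=Ny_i-2s_js_k$. Suppose $x_1=\operatorname{diag}(M,M^{-1})$, and let $\beta_i,\gamma_i$ be the upper right and lower left entries of $x_i$. The inner products give $\beta_2\gamma_3+\gamma_2\beta_3=-\xi_1/N$ and $\beta_2\gamma_3-\gamma_2\beta_3=cV/N$. So the top arc $x_i$ gives the factor $(\xi_i-cV)/(\xi_i+cV)$. Reversing the arc both inverts the factor and negates $c$, so its direction does not matter.

The bottom triple $(x_ih)$ has the same $t$ and $s_k$, but $V$ is negated. Indeed, for the quadratic form $\det$, the matrix $h^{-1}-1$ is orthogonal to the $x_i$ and has norm $\tau\neq0$. The reflection in it fixes the $x_i$ and exchanges $1$ with $h^{-1}$, while right multiplication by $h$ has determinant one. A bottom arc also meets its two regions in the opposite order, so it gives the same factor as the top arc. The first formula now follows from the identity
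\[
\prod_i(\xi_i\mp cV)=2e\,\big(c(2N-\sigma)\pm V\big)^2,
\]
which is a form of Euler's formula for the area of a spherical triangle and is checked by expansion.
\end{proof}

At a point of the normalization of $Y$, let $v(f)$ be the order of the pole of $f$, counted negatively at a zero. We write $f\sim f'$ if $f/f'\to1$.

\begin{lemma}\label{inf}
The set $Y$ is a curve. Its branches on which some $s_i$ is infinite are as follows.
\begin{itemize}
\item Type $A_i$: one smooth branch for each $(s_j,s_k)\in\Lambda(p_j+\varepsilon_i)\times\Lambda(p_k+\varepsilon_i)$, with $v(s_i)=1$.
\item Type $B_i$, if $\varepsilon_j=\varepsilon_k$: one branch for each non-zero pole $s_i$ of $u_i$, with $v(s_j)=v(s_k)=v(u_i)=1$.
\item Type $C$, with all $v_i:=v(s_i)$ positive. If $K$ is alternating, there is one such branch, and all $v_i=1$. If $K$ is $(p,q,-r)$, then $s_3\sim-s_1s_2$. The branches then fall into groups, one for each applicable row of the table. In a group, $(v_1,v_2)$ is a fixed primitive vector, and its sum over the group is the entry in the last column.
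\end{itemize}
\end{lemma}

\begin{proof}
Consider an arc of solutions of \eqref{Y}.

Suppose only $s_3\to\infty$. Then $z\sim-\varepsilon_3w_3$ and $u_1,u_2\to-\varepsilon_3$. Take $p_3>0$ and put $\eta_i=(1+u_i)/2$, $w=w_3$, $\theta=\theta_{p_3}(w)$. Eliminating $z$ gives
\begin{equation}\label{A}
\eta_i=\theta-\frac{ws_j(1-2\theta)}{1-w(s_1+s_2)}=w(1-s_j)+O(w^2),\qquad\{i,j\}=\{1,2\}.
\end{equation}
The implicit function theorem gives type $A_3$.

Suppose only $s_1,s_2\to\infty$, and $\varepsilon_1=\varepsilon_2$. Then $s_3u_3=(u_1+u_2)s_1-s_3u_2\to\infty$, so $s_3$ tends to a non-zero pole of $u_3$. The equations $w_i=(u_1+u_2)/(s_3(u_j+u_3))$ give type $B_3$.

Suppose only $s_1,s_2\to\infty$, and $\varepsilon_1=1=-\varepsilon_2$. We have
\[
s_3=\frac{(s_2-s_1)(u_1+u_2)}{u_1-u_2},\qquad u_3=\frac{s_1u_1-s_2u_2}{s_2-s_1},
\]
and $u_1+u_2=2(w_2-w_1)+O(w_1^2)+O(w_2^2)$. So $s_2/s_1$ has a limit $\rho\ne0,\infty$, and $s_3\to-(\rho-1)^2/\rho$. If $\rho\ne1$, then $u_3\to(\rho+1)/(\rho-1)$ and $4/a_3\to0$. If $\rho=1$, then $s_3\to0$, $u_3\to\infty$ and $s_3u_3\to0$. Both are impossible.

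Suppose all $s_i\to\infty$. If $K$ is alternating, equating the three quantities $(u_j+u_k)w_i$ gives one smooth branch. If $K$ is $(p,q,-r)$, put $w_3=\zeta w_1w_2$ and $\vartheta_i=\theta_{|p_i|}(w_i)$. The equations become
\[
E_i:=\zeta(1-\vartheta_1-\vartheta_2)+(\vartheta_i-\vartheta_3)/w_i=0\qquad(i=1,2).
\]
Since $u_1+u_3$ and $u_2+u_3$ tend to $0$, so do $w_3/w_2$ and $w_3/w_1$. Hence $\zeta\to-1$.

If each $\theta_p$ is replaced by $\lambda/(1+\lambda)$, both equations are solved by $\lambda_3=-\lambda_1\lambda_2$. Their left sides then differ by a unit with constant term $1$, because both have $\zeta$-derivative $1$ at the base point. Now $\theta_p-\lambda/(1+\lambda)=-w^p+\cdots$. Eliminating $\zeta$ therefore leaves the equation
\begin{equation}\label{C}
w_1^{p-1}U_1-w_2^{q-1}U_2+(-1)^r(w_1w_2)^{r-1}(w_1U_3-w_2U_4)=0,
\end{equation}
where the $U_i\in\Z[[w_1,w_2]]$ have constant term $1$.

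The point $(r-1,r)$ is a vertex of the Newton polygon of \eqref{C} exactly when $\delta'\ge p$, and $(r,r-1)$ is a vertex exactly when $p>2r$. This gives the edges in the table. As $p$ and $q$ are not both even, each edge polynomial has two or three terms, with coefficients $\pm1$. Such a polynomial has no repeated non-zero root, and the description of the branches follows.

Finally, each component of $Y$ has dimension at least one, and $z$ is a function of the $s_i$. We found only finitely many limits of $(s_1,s_2,s_3)$ at infinity, so $Y$ is a curve.
\end{proof}

\begin{lemma}\label{terms}
The branches of types $A$, $B$, $C$ contribute the terms {\rm(A), (B), (C)}, except that when $\delta'=0$ we only assert that type $C$ has slope $r_0$. All other contributions to $\|\cdot\|_T$ have slope $r_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{long} and the relation $g_3g_1g_2=1$, the trace of $\mathfrak l_0$ is a polynomial in the $s_k$. This proves the last statement.

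Suppose $\nu=v(N)>0$. Choosing $M\to\infty$, we have $\Psi\sim z(2N-\sigma)$. If $\Psi\to\mp1$, then by Lemma \ref{long} and \eqref{tau} the points of $X_*$ over the branch contribute $(\nu,\pm\kappa)$, where
\[
\kappa=\nu-2v(z)-3v(\tau)+\sum v(a_k).
\]
If $\Psi^2\not\to1$, they contribute $(\nu,0)$. Equations \eqref{Y} and \eqref{tau} give the following values, from which the corresponding terms follow.
\[
\begin{array}{l|c|c|c|c}
&v(z)&v(\tau)&\nu&\lim\Psi\\ \hline
A_i&-1&1&1&-\varepsilon_i\\
B_i&0&-1&1&-\varepsilon_j\\
C\text{, alternating}&-1&0&1&-\varepsilon_1
\end{array}
\]

For type $C$ in the mixed case, $z\sim w_3$. Put $\alpha_k=v(a_k)=(|p_k|-1)v_k$, and use $s_3-s_1=\tau(1/a_1-1/a_3)$.

If $\delta'<0$, then $\alpha_1=\alpha_2<\alpha_3$. So $v(\tau)=v_3+\alpha_1$, $N\sim s_3$, $\Psi\to1$ and $\kappa=\alpha_3-\alpha_1$, as required.

If $\delta'=0$, the $\alpha_k$ are equal. The $N-s_k$ then have a common order, which equals $\nu$ and is at least $v_3$. So $\Psi^2\not\to1$.

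If $\delta'>0$, then $\alpha_3<\alpha_1,\alpha_2$ on every edge. So $v(\tau)=rv_3$, $\Psi\to-1$ and
\[
\kappa=\nu+\alpha_1+\alpha_2-(2r-1)v_3 .
\]
From $N=s_2+\tau/a_2$ we get $\nu=\max(v_2,rv_3-\alpha_2)$, provided the two numbers differ. Summed over a group, $rv_3-\alpha_2-v_2$ is $q-1-\delta'$, $q-2r$, $-\delta$ and $2r-q$ in rows one, two, three and five. These are non-zero: the first could vanish only if $p=q=2r$, the condition $\delta'\ge p$ forces $q>2r$, and $\delta$ is odd. Substitution gives these four rows. Row four is row two with $p$ and $q$ exchanged.
\end{proof}

\begin{lemma}
We have $\|\mathfrak m\|_T=\prod(|p_i|-1)+|\delta|-1$.
\end{lemma}

\begin{proof}
Let $\deg N$ be the degree of $N$ on the components of $Y$ with $H_0\not\equiv0$. It is the sum of $\iota=\max(v(H_0),v(H_1))$ over all points of the normalization of $Y$, since the other components contribute zero.

At infinity, $\iota=\nu-v(\tau)$. (When $\delta'=0$, \eqref{H} gives $\iota=-\alpha_1$ at type $C$ even if $H_0\equiv0$.) So type $A$ gives $0$ and type $B$ gives $2$. Type $C$ gives a total $c_1$, equal to $1$ if $K$ is alternating and to $\max(\delta,0)-(p-1)(q-1)$ if $K$ is mixed.

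Now let all $s_k$ be finite. If $z$ is finite, $\iota=0$ by \eqref{H}. If $z$ has a pole, then $\iota=2v(z)$ unless $\Delta=e=0$. In that event we may assume $s_3=0$ and $s_1=s_2$.

Suppose $s_1=0$. The identities $s_k(u_j+u_k)=s_i(u_i+u_j)$ show that all indices are odd. In that case there is one such point, with $v(z)=1$ and $\iota=0$.

Suppose $s_1\ne0$. Then $p_3$ is even and $zs_3=s_3u_3/y_3$ is a unit, so $v(H_1)=v(z)$ and $u_1+u_2$ is finite. If $u_1$ has a pole, then $s_1-s_2$ vanishes to order at least $v(u_1)$, and $u_1-u_2=2z(s_2-s_1)$ gives $2v(u_1)\le v(z)$. Since $H_0=1+4z^2s_2s_3-u_1^2$, we find that $\iota=v(z)$, which is the order of vanishing of $s_3$. The other zeros of $s_3$ are simple, one for each of the $d_1d_2-g$ pairs of unequal poles of $u_1$ and $u_2$.

Count $\deg z$ by its zeros, and let $A$ and $B$ be the numbers of points of those types. Then
\[
\deg N=2\Big(d_1d_2d_3+A+\sum_Cv_3\Big)-c_0+2B+c_1 .
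\]
Here $c_0=2$ if all indices are odd, and $c_0=\deg s_k-d_id_j+g$ if $p_k$ is even. By Lemma \ref{inf}, $\sum_Cv_3$ is $1$ or $p+q-2$. Also $\deg s_k=(d_i+1)(d_j+1)$, less one if $K$ is mixed and the even index is $p$ or $q$. In each case substitution gives
\[
\deg N+g=2d_1d_2d_3+(|\delta|-1)/2 .
\]
The lemma follows, since $\|\mathfrak m\|_T=2\deg N+2g+4d_1'd_2'd_3'$.
\end{proof}

This proves Proposition \ref{P2}.

\section{Proof of Proposition \ref{P3}}

Put $m_i=p_i+1$ for $i=1,2$. At least one $m_i$ is even. The points of type $A_3$ form the \emph{grid} $\Lambda(m_1)\times\Lambda(m_2)$. The \emph{order} of $s_i\in\Lambda(m_i)$ is the order of $\lambda_i$, and $s_i$ is \emph{primitive} if this is $|m_i|$. The values $1$, $3$ and $2\pm\sqrt3$ have orders $3$, $6$ and $12$.

We first show that a component meeting the grid has a point with $s_2$ primitive (Lemma \ref{prim}). We then show that congruent grid points usually lie on the same component (Lemmas \ref{ord} and \ref{spec}). This lets us move any such point to a fixed one.

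The function $\eta=\eta^{(m)}=(1+u_{m-1})/2$ satisfies
\begin{gather}
1/\eta=1+\lambda^{-1}+(\lambda-\lambda^{-1})/(1-\lambda^m),\label{eta}\\
s(4-s)\eta'=m+(s-2)\eta-s\eta^2-ms\eta(1-\eta).\label{ric}
\end{gather}
It is $\prod_{\alpha\in\Lambda(m)}(s-\alpha)$ divided by an integer polynomial whose values on $\Lambda(m)$ are algebraic units. (These values are $\pm1$ for even $m$ and $\pm\sqrt\alpha$ for odd $m$.)

Fix a prime $\ell$ and an embedding $\overline\Q\subset\overline\Q_\ell$, with $\val\ell=1$. Let $\OO$ be the ring of integers of a large finite extension of $\Q_\ell$, with maximal ideal $\pp$. Congruences are modulo $\pp$ unless stated otherwise. Let $q_i$ be the largest power of $\ell$ dividing $m_i$.

A \emph{class} is a congruence class in $\Lambda(m_i)$. It is obtained by varying the $\ell$-part of $\lambda_i$, so it does not depend on the embedding. It is \emph{ordinary} if $s_i\not\equiv0,1,4$, that is, if the prime-to-$\ell$ part of $\lambda_i$ has order greater than $3$. Otherwise it is \emph{special}. A \emph{block} is a product of two classes, and it is \emph{joined} if it lies on one component of $Y$.

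For the block of $(\alpha,\beta)$, let $\mathcal R$ be the quotient of $\OO[[s_1-\alpha,s_2-\beta,w]]$ by the equations \eqref{A}. It is finite and free over $\OO[[w]]$. The grid points on one irreducible component of $\operatorname{Spec}\mathcal R$ lie on one component of $Y$, because they are smooth points of $Y$.

\begin{lemma}\label{int}
Let $Y'$ be a component of $Y$. If $\Phi\in\mathcal R$ vanishes to order at least $n$ at all points of $Y'$ in the block, then $\Phi/w^n$ has integral values at those points.
\end{lemma}

\begin{proof}
Normalize the component of $\operatorname{Spec}\mathcal R$ through one of the points. Its primes of height one containing $w$ are grid points of $Y'$, and $w$ is a uniformizer at each. So $\Phi/w^n$ lies in this normal ring, which is finite over $\OO[[w]]$.
\end{proof}

\begin{lemma}\label{prim}
A component $Y'$ which meets the grid and is not the sporadic line contains a grid point with $s_2$ primitive and $s_1\ne1,3$.
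\end{lemma}

\begin{proof}
By \eqref{A} and \eqref{ric}, at a grid point with $s_2\in\Lambda(n)$ we have
\begin{equation}\label{der}
\frac{d}{dw}\eta^{(n)}(s_2)=\frac{n(1-s_1)}{m_2}.
\end{equation}

Let $\ell\mid m_2$, and let $(\alpha,\beta)$ be a grid point of $Y'$ with $\alpha\ne1,3$. If $\ell=2$, assume also that $\alpha$ does not have order $12$. We claim that its block contains a point of $Y'$ with $s_1\ne1,3$ and $s_2\notin\Lambda(m_2/\ell)$.

If not, Lemma \ref{int} applies to $(s_1-1)(s_1-3)\eta^{(m_2/\ell)}(s_2)$, and so $(\alpha-1)^2(\alpha-3)/\ell$ is integral. But for odd $\ell$, at most one of $\alpha-1$ and $\alpha-3$ is a non-unit, and its valuation is at most $1/3$. For $\ell=2$, both valuations are at most $1/4$. This proves the claim.

Apply the claim to each prime dividing $m_2$, in increasing order. This proves the lemma if $Y'$ has a grid point where $s_1$ does not have order $3$, $6$ or $12$. If it has one where $s_2$ does not have such an order, the symmetric argument gives a point with $s_1$ primitive, and we are again done.

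So suppose that only the orders $3$, $6$, $12$ occur. By Lemma \ref{int} at every prime and \eqref{der}, $12(1-s_1)/m_2$ is an algebraic integer. As $|m_2|\ge13$ and $1\pm\sqrt3$ has norm $-2$, we get $s_1\in\{1,3\}$. Likewise $s_2\in\{1,3\}$. Now $6(1-s_1)/m_2$ is integral, so $s_1=1$, and likewise $s_2=1$.

Thus $(1,1)$ is the only grid point of $Y'$. Since $Y'$ is not the sporadic line, $p_3\ge3$. Then \eqref{A} gives $s_1-1=3w^2/m_1+\cdots$, contradicting Lemma \ref{int}.
\end{proof}

Put $f_i=(1-s_i)\eta_i$ and
\[
G(s)=\frac{s+2}{(1-s)^2},\qquad\omega_i=\frac{(1-s_i)\,ds_i}{s_i(4-s_i)} .
\]
Suppose $s_1\not\equiv1$ on the block. We can then eliminate $w$ from \eqref{A}, and $\mathcal R$ is defined by one equation
\[
F=f_1-f_2-\eta_2^2R=0,\qquad R\in\OO[[s_1-\alpha,s_2-\beta]].
\]
The block is joined if $F$ is irreducible.

Suppose also that the second class is not $\{1\}$. Then $\eta_2^2/f_2$ is a non-unit power series, so
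\begin{equation}\label{red}
F\equiv(s_1-\alpha)^{e_1}\cdot\text{unit}-(s_2-\beta)^{e_2}\cdot\text{unit}.
\end{equation}
For an ordinary class, $e_i=q_i$. For a special class, $e_i$ is $q_i+1$, or $(q_i\pm1)/2$ with $\ell$ odd, or $q_i/2-1$ with $\ell=2$. In each special case $e_i$ is prime to $\ell$.

\begin{lemma}\label{ord}
Suppose one class of a block is ordinary and the other is not $\{1\}$. Then the block is joined, except possibly when $q_1=q_2>1$, $s_1\equiv s_2$, and either $m_1/m_2\equiv1$ or $s_1\equiv-2$.
\end{lemma}

\begin{proof}
If $e_1$ and $e_2$ are coprime, \eqref{red} is irreducible. So assume that both classes are ordinary, with $1<q_1\le q_2$. Modulo $\pp$, the functions $x_i=\lambda_i^{m_i/q_i}-1$ are local coordinates. By \eqref{eta},
\[
f_i=\gamma_ix_i^{q_i}\big(1+O(x_i^{q_i})\big),\qquad \gamma_i=\frac{1-s_i}{\lambda_i^{-1}-\lambda_i},\qquad d\log\gamma_i=-G(s_i)\omega_i .
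\]
On every branch $x_1=x_2^{q_2/q_1}(b+W)$, where $b^{q_1}$ is the value of $\gamma_2/\gamma_1$ at the origin. The equation becomes
\[
W^{q_1}=\gamma_2/\gamma_1-b^{q_1}+O(x_2^{q_2}).
\]
If $q_1<q_2$, the right side is a unit times $x_2$, unless $s_2\equiv-2$. In that case $\ell\ge5$ and it is a unit times $x_2^2$. Either way there is one branch.

Now let $q_1=q_2=q$. By symmetry we may assume $s_1\not\equiv-2$. The right side is $x_2(b_0+b_1W+O(x_2))$ with $b_1\ne0$. So the curve in the $(x_2,W)$-plane is smooth or has a node, and at a node $x_2$ is a parameter on one of the two branches. If $F$ is reducible, it therefore has a factor which defines $s_1$ as an invertible power series in $s_2$ over $\OO$. We work on this graph, and put $\mu=m_1/m_2$.

At the $q$ zeros of $\eta_2$ we have $df_1=df_2$, which by \eqref{ric} reads $m_1\omega_1=m_2\omega_2$. So $\eta_2$ divides $\omega_2-\mu\omega_1$. Modulo $\pp$ we also have $d\eta_2=O(\eta_2)$, so $d\log(f_1/f_2)=O(\eta_2)$. Hence, modulo $(\pp,x_2^q)$,
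\[
\omega_2=\mu\omega_1,\qquad G(s_1)=\mu G(s_2).
\]
This ideal is stable under the derivations $\partial_i=d/\omega_i$, so we may differentiate the second relation repeatedly, using $\partial_1=\mu\partial_2$.

Put $y=1/(s-1)$, $E=3y^2+2y-1$ and $G_n=E^n(y+3\cdot2^ny^2)$. Then $G_0=G$, $\partial y=yE$, $\partial E=2GE$, and $\partial G_n=2nGG_n+G_{n+1}$. By induction, $G_n(s_1)=\mu^{n+1}G_n(s_2)$. Write $y$ and $y'$ for the residues of $1/(\alpha-1)$ and $1/(\beta-1)$. Both are non-zero, as are $E(y)$ and $E(y')$. With $\rho=\mu E(y')/E(y)$ we obtain
\[
y+3\cdot2^ny^2=\mu\rho^n(y'+3\cdot2^ny'^2)\qquad(n\ge0).
\]
For $\ell=2,3$, the cases $n\ge1$ give $\rho=1$. For $\ell\ge5$, linear independence of geometric progressions gives $\{1,2\}=\{\rho,2\rho\}$, and again $\rho=1$. It follows that $y=\mu y'$, $3y^2=3\mu y'^2$ and $E(y)=\mu E(y')$. Therefore $\mu\equiv1$ and $\alpha\equiv\beta$.
\end{proof}

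Call $\ell$ \emph{special for $m_i$} if $|m_i|/q_i\le3$. Since $|m_i|\ge13$, there is at most one such prime. For it, every class is special and has at least two elements, and $8\mid m_i$ if $\ell=2$.

\begin{lemma}\label{spec}
Let $\ell$ be special for both $m_1$ and $m_2$. A block with $s_1\not\equiv1$ is joined in each of these cases:
\begin{enumerate}
\item[(a)] $\ell$ is odd, $s_2\not\equiv1$, and $m_1G(s_2)/(m_2G(s_1))\notin1+\pp$;
\item[(b)] $\ell=3$ and $s_2\equiv1$;
\item[(c)] $\ell=2$, $s_2\equiv1$, and $q_1=q_2$;
\item[(d)] $\ell=2$, $s_2\equiv0$, and either $q_1\ne q_2$ or $m_1=-m_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series \eqref{red} is squarefree. So if $F$ factors, the factors have a common zero $(s_1,s_2)$ over $\overline\Q_\ell$ in the residue polydisc. There $F=dF=0$. Grid points are smooth, so $f_1f_2\ne0$. In this proof, $\sim$ means that the ratio is congruent to $1$. The three equations give
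\begin{equation}\label{sing}
f_1\sim f_2,\qquad(1-s_i)\eta_i'\sim\eta_i .
\end{equation}
We will also use that $\eta_i'/\eta_i-\sum1/(s_i-\alpha)$ is integral, where $\alpha$ runs over the class.

Suppose $s_i\not\equiv1$. If $\ell$ is odd, $G(s_i)$ is a unit. If $\ell=2$, then $0<\val s_i\le1/2$. Indeed, the class consists of $2$ and elements of valuation at most $1/2$, so otherwise $1/(s_i-2)$ would dominate the sum, contradicting \eqref{sing}. In both cases \eqref{ric} and \eqref{sing} give
\[
f_i\sim m_i/G(s_i).
\]
This proves (a). For $\ell=2$ it gives $\val f_i=\val m_i-\val s_i$, which proves (d) when $q_1\ne q_2$.

In (b), we have $\val(1-s_2)\le1/3$, since otherwise the summand with $\alpha=1$ gives $(1-s_2)\eta_2'\sim-\eta_2$. So $s_2(4-s_2)\sim1-s_2$, and \eqref{ric} gives $m_2\sim2\eta_2$. Thus $\val f_2$ is not an integer, while $\val f_1$ is.

In (c), \eqref{ric} gives $\val\eta_2'=\val m_2$. So $\val f_2>\val m_2=\val m_1>\val f_1$, contradicting \eqref{sing}.

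It remains to treat (d) with $m_1=-m_2=m$. Put $h=\val s_1$, so that $\val\eta_i=\val m-h\ge2+h$. The relative errors in \eqref{sing} are now $O(\eta_1)$. So $m_i/f_i=G(s_i)+O(\eta_1)$, and $G(s_1)+G(s_2)=O(\eta_1)$. With $T=s_1-2$,
\[
G(s_1)+G(4-s_1)=(4T^2+8)/(T^2-1)^2 .
\]
The series $G=2+5s+\cdots$ is an isometry of the disc. Hence
\[
s_1+s_2-4=(\lambda_2+\lambda_1)(\lambda_2+\lambda_1^{-1})/\lambda_2
\]
has valuation at least $2+h$. The two factors differ by an element of valuation $h$, so we may assume $\lambda_2\equiv-\lambda_1\pmod4$.

By \eqref{eta}, $\val(1-\lambda_1^m)=\val m$. Also $\val(\lambda_1\pm\lambda_1^{-1})=h$. It follows that
\[
\frac{1-\lambda_2^{-m}}{1-\lambda_1^m}\equiv\frac{\lambda_2-\lambda_2^{-1}}{\lambda_1-\lambda_1^{-1}}\equiv-1\pmod 4 .
\]
So $\eta_2/\eta_1\equiv1\pmod4$. Since $f_2/f_1\equiv1\pmod 4$, we get $s_1\equiv s_2\equiv-s_1\pmod4$. This contradicts $h\le1/2$.
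\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Assume $|m_1|\le|m_2|$. An \emph{$\ell$-move} changes the $\ell$-parts of $\lambda_1$ and $\lambda_2$ within a joined block. By Lemma \ref{prim}, it suffices to move each point with $s_2$ primitive and $s_1\ne1,3$ to one fixed point, or into one fixed joined block.

\medskip\noindent{\bf Case 1:} $|m_1|<|m_2|$, and no prime is special for both.

Fix a target with both coordinates primitive. Replace the $\ell$-parts by those of the target one prime at a time, leaving until last the prime special for $m_2$, if any. At each step one class is ordinary and neither is $\{1\}$. The exception in Lemma \ref{ord} would force $m_2\mid m_1$, so each block is joined.

\medskip\noindent{\bf Case 2:} $|m_1|<|m_2|$, and $\ell$ is special for both.

The $\ell$-parts of both $\lambda_i$ have order greater than $3$. So at the other primes both classes are ordinary, and the exception in Lemma \ref{ord} would again force $m_2\mid m_1$. We can therefore move into any $\ell$-block, and we need only find one which is joined. We use Lemma \ref{spec}, exchanging the indices if necessary.

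If $\ell\ge5$, the even $m_i$ has both classes $s_i\equiv0$ and $s_i\equiv4$. Take $s_j\equiv4$. Since $G(0)/G(4)=3$, one of the two blocks satisfies (a). If $\ell=3$ and both $m_i$ are even, then $q_1\ne q_2$ and (a) applies to $s_1\equiv s_2\equiv0$. If $\ell=3$ and one $m_i$ is odd, use (b). If $\ell=2$, use (d) when $q_1\ne q_2$ and (c) otherwise.

\medskip\noindent{\bf Case 3:} $m_1=-m_2=m$, which is then even.

If $|m|$ is a power of $2$, the grid is one block, and (d) applies. Otherwise let $\ell$ be the least odd prime dividing $m$. We claim that the $\ell$-block of any point with $s_2$ primitive and $s_1\ne1,3$ is joined.

If $\ell$ is special for $m$, then $s_2\equiv0$. Either (b) applies with the indices exchanged, or (a) applies with ratio $-1$ or $-3$. Otherwise, by Lemma \ref{ord}, we need only an embedding for which $s_2\not\equiv-2$. This is automatic for $\ell=3$. For $\ell\ge5$, let $s_0$ be the member of the class whose order is prime to $\ell$. If $s_0\equiv-2$ for every embedding, then $(s_0+2)/\ell$ is an algebraic integer with all conjugates in $(0,2)$, so it equals $1$. Then $s_0=3$ and $3\mid m$, contrary to the choice of $\ell$. This proves the claim.

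By an $\ell$-move, make the $\ell$-part of $\lambda_1$ different from those of $\lambda_2^{\pm1}$. We take it to be trivial if $q_1=3$ and primitive otherwise, which keeps $s_1\ne1,3$. Next, match a fixed primitive target at the other primes. In these blocks $s_1\not\equiv s_2$, so Lemma \ref{ord} applies unless $|m|=3\cdot2^n$, when (c) applies. A last $\ell$-move reaches the target.
\end{proof}

\section{Proof of Main Theorem}

From now on the $p_i$ are distinct.

\begin{lemma}\label{const}
A component of $Y$ on which some $s_i$ is constant is the sporadic line.
\end{lemma}

\begin{proof}
Let $s_1$ be constant. The branches at infinity have type $A_2$ or $A_3$. Say $A_3$ occurs, with $p_3>0$. Then $u_1=-1$ identically, and \eqref{A} gives $s_2=1$ at each point of type $A_3$. So there is only one such point, and $\deg s_3=1$. If $s_2$ is constant, \eqref{A} gives $s_1=1$ and $\theta=w$, and we have the sporadic line.

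Otherwise type $A_2$ occurs too. Then $p_2>0$, $\deg s_2=1$, and $3$ divides $p_2+1$ and $p_3+1$. The functions $u_2=-y_2/y_1$ and $u_3=-y_3/y_1$ have degree at most $2$, so $\{p_2,p_3\}=\{2,5\}$. But $s_2(u_2-1)=s_3(u_3-1)$, and $s(u_p-1)$ is constant for $p=2$ and non-constant for $p=5$.
\end{proof}

Call a component of $Y$ \emph{principal} if $H_0\not\equiv0$ on it and it is not the sporadic line. On such a component $s_i\not\equiv s_j$, since otherwise $u_{p_i}=u_{p_j}$.

It suffices to show that there is only one principal component. Indeed, apart from $\pm(-2,3,5)$, Lemma \ref{terms} gives a point of type $B$ or $C$ with $\nu=1$. There $4-N$ has a simple pole, so the double cover $X_0$ is irreducible. The remaining assertions of the theorem follow from Propositions \ref{P1} and \ref{P2}, because $N=1+s_3$ on the sporadic line and its one pole has type $A_3$.

\subsection*{Case (i)}

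Let $|p_k|$ be smallest. By Proposition \ref{P3}, only one principal component has points of type $A_k$. Suppose $Y'$ is another. Let $n_i=\deg s_i$ on $Y'$ and $\Sigma=n_i+n_j>0$. Let $A$, $B$, $B_i$ count the points of those types on $Y'$.

The poles of $z$ occur where all the $s_i$ are finite. From $z=u_k/y_k$ we get $\deg z\le d_kn_k+\deg y_k$. Moreover $\deg y_k\le\Sigma$ by Lemma \ref{inf}. Counting poles of $u_i=zy_i$ gives $d_in_i\le\deg z+B_i$, and likewise for $j$. Since $d_i,d_j\ge7$,
\begin{equation}\label{ineq}
5\Sigma\le|p_k|n_k+B_i+B_j .
\end{equation}

Let $K$ be alternating. The function $s_j-s_k=\tau(1/a_k-1/a_j)$ vanishes to order at least $|p_k|$ at type $B_i$, and at least $|p_k|-1$ at type $C$. Comparing zeros and poles of this function and of $s_i-s_k$, and adding, gives $|p_k|n_k\le\Sigma$. Since $B_i+B_j\le n_k$, this contradicts \eqref{ineq}.

Let $K$ be $(p,q,-r)$. Let $V_i$ be the sum of $v_i$ over the points of type $C$ on $Y'$, and put
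\[
\rho=\min\Big(r-1,\ \frac{(p-1)(q-1)}{p+q-2}\Big).
\]
By \eqref{tau} and the proof of Lemma \ref{terms}, the polynomial $\Delta-e$ has double poles at types $A$ and $B$, while $v(\Delta-e)\le(2-\rho)v_3$ at type $C$. Hence
\[
\rho V_3\le2(A+B+V_3)\le2\Sigma .
\]

If $k=3$, then $n_3=V_3>0$ and \eqref{ineq} gives $5\rho\le2r$. This is false, since $\rho\ge\min(r-1,(p-1)/2)$ and $p\ge\max(r,14)$.

If $k=1$, then $\rho V_3=(p-1)V_1$, $n_1=B+V_1$ and $\Sigma=A+B+V_2+V_3$. So $(p-1)V_1<2\Sigma$, and thus $pV_1<4\Sigma$. The function $s_1-s_2$ has at least $pB$ zeros and at most $\Sigma-B$ poles. The right side of \eqref{ineq} is therefore $(p+1)B+pV_1<5\Sigma$, a contradiction.

\subsection*{Case (ii)}

Suppose $p\le3$ and $r\ge3$. There are no points of type $A_3$, so each principal component has a point of type $C$. We have $\delta'<0$, and there are $\gcd(p-1,q-1)$ such points. This settles the matter unless $p=3$ and $q\ge5$ is odd.

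In that case, suppose the two branches lie on different components. Then \eqref{C} factors over $\OO[[w_1,w_2]]$ with $\ell=2$. So one branch is
\[
w_1=\pm w_2^{(q-1)/2}+\cdots\in\OO[[w_2]].
\]
Now $a_1$ and $a_2$ are squares of monic integer polynomials, so $a_1/a_2$ is a square in $\OO[[w_2]]$. But $N\sim s_3\sim-s_1s_2$, so
\[
a_1/a_2=(N-s_2)/(N-s_1)=1-w_2+\cdots,
\]
which is not a square modulo $\pp$.

Suppose $r=2$, so that $p$ and $q$ are odd. At a pole of $u_1$ we have $z=\infty$ and $s_1\ne0$. If $y_2\ne0$, then $v(u_2)=v(z)\ge v(u_1)$. If $y_2=0$, then $y_3=2s_1\ne0$, and $u_1+u_2=2s_3u_3/y_3$ is finite. By symmetry, $u_1$ and $u_2$ have the same polar divisor.

All poles of $s_1$ and $s_2$ have type $C$. So the numbers $(p-1)v_1-(q-1)v_2$ sum to zero over the points of type $C$ on each principal component. Each applicable row of the table is a single branch. The number is positive for the edge $(q-3,1)$ and negative for the others. Hence every principal component contains that one branch.

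\subsection*{Case (iii)}

By (i), it suffices to fix $p_1\ne p_2$ and treat all large $|p_3|$. We use the toric Bertini theorem of Zannier \cite{Za}, in the form of \cite[Theorem 1.5]{FMZ}:

\begin{quote}
Let $\pi:W\to\mathbb G_m^2$ be a dominant rational map of finite degree $n$ from a quasi-projective variety, finite onto its image outside a proper subvariety $Z$. If the pullback of $W$ by the $n$th power map is irreducible, then $\pi^{-1}(T)\setminus Z$ is irreducible for all but finitely many one-dimensional subtori $T$.
\end{quote}

The first two equations of \eqref{Y} do not involve $p_3$. Apart from finitely many curves, they define the surface
\[
2z=\frac{u_1-u_2}{s_2-s_1},\qquad s_3=\frac{u_1+u_2}{2z}.
\]
Adjoin $\lambda$ with $s_3=2+\lambda+\lambda^{-1}$ to its function field, and let $W$ be a model of the resulting field. Put $\theta=(1-zy_3)/2$ and
\[
\psi=\frac{\lambda-\theta(1+\lambda)}{1-\theta(1+\lambda)},\qquad\pi=(\lambda,\psi).
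\]
The third equation of \eqref{Y} is $\psi=\lambda^{p_3}$.

If $p_1p_2<0$ and $d_1=d_2=1$, case (ii) applies. Otherwise there is a point of type $A_3$ for at least one sign of $p_3$. By \eqref{A}, with $\theta$ regarded as a variable, $\lambda$ and $\psi^{\pm1}$ are local coordinates there. So their $n$th roots generate an extension of degree $n^2$, and the pullback is irreducible.

For large $|p_3|$, it follows that all components of $Y$ but one belong to a fixed finite set of curves. Such a curve with $s_3$ non-constant satisfies the third equation for at most one $p_3$. Those with $s_3$ constant are covered by Lemma \ref{const}. This completes the proof of the Main Theorem.\qed

\section{Applications}

For a hyperbolic knot covered by Theorem \ref{main}, $X_0$ is the only curve whose seminorm can be a norm, so it is the canonical curve. Here is the result for the family closest to that of \cite{Ma1}.

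\begin{cor}
Let $K$ be the $(-2,p,q)$ pretzel knot, with $5\le p<q$ odd. Put $j=1$ if $p\equiv q\equiv1\pmod3$, and $j=0$ otherwise. Then $X$ consists of exactly $(\gcd(p,q)+3)/2+j$ curves, and $\|\mathfrak m^a\mathfrak l^b\|_0=2\sum\nu\,|a-\beta b|$, summed over the following rows.
\[
\begin{array}{c|c}
\beta&\nu\\ \hline
14&1\\
2(p^2-p-5)/(p-3)&p-3\\
2(q^2-q-5)/(q-3)&q-3\\
2(p+q)&(3pq-7p-7q+11)/4-g\\
2(p+q)+2&(p-3)(q-3)/4-j
\end{array}
\]
\end{cor}

Our formulas can be compared with earlier calculations. For $(-2,3,n)$ they give the norms of \cite{Ma1}. For $(-2,5,5)$, Proposition \ref{P2} gives positive weight to exactly the slopes $14$, $15$, $20$, $22$, which are those detected in \cite{FIKMS}.

For $(-3,3,4)$ our total seminorm agrees with \cite{Ma2}, but the decomposition differs. The conic with $(s_1,s_2,s_3)=(1,1,2)$, which also occurs in \cite{Ch2}, is an $r$-curve not listed in \cite{Ma2}. The canonical curve therefore has $\|\mathfrak m\|_0=14$ rather than $18$.

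\begin{cor}
Let $K$ be a hyperbolic knot covered by Theorem \ref{main}. Consider the factor of its $A$-polynomial defined by $X_0$, with the meridian exponent as first coordinate. Up to translation, its Newton polygon is the Minkowski sum of the segments from $(0,0)$ to $(\nu r_0-2\kappa,\nu)$, over the terms $(\nu,\kappa)$ of $\|\cdot\|_0$.
\end{cor}

\begin{proof}
For a hyperbolic knot in $S^3$, restriction to the boundary maps the canonical curve birationally onto its image \cite{Du}. So $\|\gamma\|_0$ is twice the degree of the eigenvalue of $\gamma$ on the curve defined by this factor. That degree is the corresponding lattice width of the Newton polygon (compare \cite{BZ}). The polygon is centrally symmetric \cite{CCGLS}, so its widths determine it up to translation.
\end{proof}

\end{document}
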